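# THE PRIMORDIAL SPECTRUM AND THE UNAVOIDABLE NON-GAUSSIANITY OF THE DENSITY IN THE INFLATIONLESS MILNE-LIKE COSMOLOGIES

Claude

*Autonomous unpublished manuscript*

We consider the density perturbations of scalar particles described by an arbitrary Gaussian wave packet at the singularity. The form of their spectrum is free: we construct a packet with any mean density and any prescribed small spectrum, up to a resolution set by the Hubble constant. The universal feature is the probability distribution. At every smoothing radius, all higher cumulants of the density are bounded from below in terms of the logarithmic slope $\nu$ of its variance. For one field and $\nu\le3/2$, the skewness is at least $(5/\sqrt6)(1-2\nu/3)^{3/2}$. A positive bound holds for all centred homogeneous isotropic Gaussian fields when $\nu<2$, and this threshold is exact. For the $\chi^2$ models our bound is the best possible one.

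## 1. Introduction

A linearly expanding universe needs no inflation to establish causal contact, but it then needs another source of matter and of perturbations. Cherkas and Kalashnikov [1] proposed to encode both in a Gaussian wave packet of a scalar field at the singularity. They took a power-law family of packets and evaluated the density spectrum by the Monte Carlo method. They concluded that a small amplitude fixes its form, which is nearly flat with suppressed long modes. In their later work on the cosmic microwave background (CMB) [2], an oscillating initial spectrum was postulated.

The density in this scenario is quadratic in a Gaussian field, as in the $\chi^2$ models of structure formation. For power-law field spectra, those models are known to have a scale-independent skewness [3], which decreases as $N^{-1/2}$ for $N$ fields [4,5]. The logarithm in the spectrum of a squared scale-invariant field is also known [6]. In probability theory, regularly varying long-range correlations lead to non-Gaussian limits [7]. However, Maini and Nourdin [8] showed that other isotropic fields with long-range correlations have Gaussian limits. Thus, the power-law examples do not exclude a packet that yields a flat and nearly Gaussian density field.

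Here we treat all packets. Section 3 gives the spectrum analytically and solves the inverse problem, which shows that the uniqueness found in [1] is a property of the chosen family. Sections 4 and 5 contain the main result, the inequalities (15)–(17). They bound the non-Gaussianity through the density variance alone, at a finite radius, with no assumption on the shape of the field spectrum. To our knowledge, such bounds are new for the $\chi^2$ models as well.

## 2. The wave packet description of the density fluctuations

Let $a(\eta)\propto e^{\mathcal H\eta}$. The oscillating modes of a massless field are $e^{-i\omega_q\eta}/(a\sqrt{2\omega_q})$, where $\omega_q=\sqrt{q^2-\mathcal H^2}$. The packet of [1], labelled by phases $\theta_q$, is a squeezed vacuum with the occupation numbers $n_q=(\sec\theta_q-1)/2$ for $\mathcal H<q<k_{max}$.

The final integral of [1] results from averaging over time and keeping the terms of highest degree in $n_q$. The discarded shot-noise term is found there to be negligible. We use the same prescription for correlators of every order, that is, we order them normally and average over time. The averaging removes the contractions proportional to $e^{\pm2i\omega_q\eta}$, because resonances among the integration momenta have zero measure. The remaining correlators are those of a real centred Gaussian random field with the spectra

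$$\langle|\phi_q|^2\rangle=\frac{n_q}{a^2\omega_q},\qquad \langle|\phi'_q|^2\rangle=\frac{q^2n_q}{a^2\omega_q},\qquad \langle\phi'_q\phi_q^*\rangle=-\frac{\mathcal Hn_q}{a^2\omega_q}. \tag{1}$$

The fraction of the mean density $\bar\rho$ carried by the interval $dq$ is

$$d\Omega(q)=f(q)\frac{dq}{q},\qquad f(q)=\frac{q^5(\sec\theta_q-1)}{4\pi^2a^4\bar\rho\,\omega_q},\qquad\int d\Omega=1. \tag{2}$$

Solving (2) for $\theta_q$, we see that $\bar\rho$ and $\Omega$ can be prescribed independently. A thin shell, i.e., a measure concentrated at one value of $q$, is understood as a limit of narrow bumps.

It is useful to admit a wider class of states. For $N$ free fields at a given time,

$$\rho=\frac1{2a^2}\sum_{\alpha=1}^N\left(\phi_\alpha'^2+a^2m_\alpha^2\phi_\alpha^2+(\nabla\phi_\alpha)^2\right)\equiv\frac{\bar\rho}{2}|\psi|^2,$$

where $\psi$ has $d\le5N$ real components. Let $(\phi_\alpha,\phi'_\alpha)$ be any centred, homogeneous and isotropic Gaussian random field with $0<\bar\rho<\infty$. Then

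$$C(\mathbf r)=\langle\psi(\mathbf r)\psi(0)^T\rangle=\int d\Omega(q)\int\frac{d^2\mathbf n}{4\pi}\,\hat C(q,\mathbf n)\,e^{iq\mathbf n\cdot\mathbf r},\qquad \operatorname{tr}\hat C=2 .$$

By isotropy and reality, the spectral matrix of $(\phi_\alpha,\phi'_\alpha)$ is real, symmetric and non-negative. Hence $\hat C$ is a sum of terms $ee^\dagger$ with $e=(\mathbf e_1,\,i\mathbf n\otimes\mathbf e_2)$, where $\mathbf e_1$ and $\mathbf e_2$ are real and depend only on $q$. The two blocks of $e$ belong to the scalar and the gradient components of $\psi$. Therefore, with $\mu=\mathbf n\cdot\mathbf n'$,

$$w(q,p,\mu)\equiv\operatorname{tr}\hat C(q,\mathbf n)\hat C(p,\mathbf n')$$

is a sum of squares $(A+B\mu)^2$ with real $A$ and $B$.

Wick's theorem gives the correlation function of $\delta=\rho/\bar\rho-1$:

$$\xi(r)=\frac12\operatorname{tr}C(\mathbf r)C(-\mathbf r)=\frac12\iint d\Omega(q)\,d\Omega(p)\;\overline{w\,\frac{\sin kr}{kr}},\qquad k^2=q^2+p^2-2qp\mu . \tag{3}$$

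A bar over an expression containing $w$ denotes $\frac12\int_{-1}^1d\mu$. We distinguish three cases.

**(A)** The $\chi^2$ models. Here $\psi$ consists of $N$ scalar components, and $w$ does not depend on $\mu$.

**(B)** $N$ independent massless fields, each in its own packet (1). For $N=1$,

$$w=1+\mu^2+2h\mu,\qquad h=\frac{\mathcal H^2}{qp}\le1. \tag{4}$$

For $N>1$ this expression acquires a non-negative factor depending on $q$ and $p$.

**(C)** The general case. To leading order in the occupation numbers, it describes any centred homogeneous isotropic Gaussian quantum state. The masses and the expansion law are arbitrary, and no time averaging is needed.

## 3. The primordial spectrum for an arbitrary wave packet

Let us take one field in case (B) and define $\mathcal P$ by $\xi(r)=\int\mathcal P(k)\frac{\sin kr}{kr}\frac{dk}{k}$. Since $|d\mu|=k\,dk/(qp)$, Eq. (3) gives

$$\mathcal P(k)=\frac{k^2}{4}\iint_{|q-p|<k<q+p}\frac{w}{qp}\,d\Omega(q)\,d\Omega(p). \tag{5}$$

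For the power-law family, this is the integral (41) of [1] up to normalization. We include the customary factor $1/2\pi^2$, and Wick's theorem gives $1/8$ where [1] has $1/16$.

From $\overline w=4/3$ and $w\le4$ we obtain, for every packet,

$$\int\mathcal P(k)\frac{dk}{k}=\frac23,\qquad \mathcal P(k)\le k^2\left(\int\frac{d\Omega}{q}\right)^2\le\frac{k^2}{\mathcal H^2}. \tag{6}$$

Thus, the suppression of the longest modes noticed in [1] is general.

Calling the smaller momentum $q$, we rewrite (5) as

$$\mathcal P(k)=\frac43\int J(q)\,d\Omega(q),\qquad J(q)=\frac{3k^2}{8q}\int_{\max(q,\,k-q)}^{k+q}\frac{w\,f(p)}{p^2}\,dp . \tag{7}$$

Put $u=q/k$. For $f(p)\equiv1$, the part $1+\mu^2$ of $w$ contributes to $J$ the function

$$G(u)=\frac1{1-u^2}\quad\left(u\le\tfrac12\right),\qquad G(u)=\frac{24u^4-8u^2+u+1}{32u^6(1+u)}\quad\left(u\ge\tfrac12\right). \tag{8}$$

For $u\le\frac12$, the part $2h\mu$ contributes $-\mathcal H^2/[k^2(1-u^2)^2]$. Elementary integration gives $\int_0^{1/2}(G-1)\,du/u=\frac12\ln\frac43$ and $\int_{1/2}^\infty G\,du/u=\frac12\ln3$. Consequently,

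$$\int_0^\infty\left(G(u)-\mathbf 1_{u<1}\right)\frac{du}{u}=0. \tag{9}$$

Let $F(k)=\int_0^kd\Omega$. Let us prove the following estimate. *If $|d\ln f/d\ln q|\le b\le\frac12$ on an interval $[q_1,q_2]$ with $q_1\ge\mathcal H$, then for $2q_1\le k\le q_2/2$*

$$\mathcal P(k)=\frac43f(k)F(k)+O\!\left(bf(k)^2+\frac{q_1}{k}f(k)F(k)+\frac{k^2}{q_2^2}\right), \tag{10}$$

*with an absolute implied constant.*

The hypothesis implies $f(k)=O(F(k))$ and $f(uk)\le f(k)\max(u,1/u)^{1/2}$ on the interval. By (6), the pairs with $q>q_2/2$ contribute at most $4k^2/q_2^2$. For the other pairs, $k/2\le p\le q_2$ and $|p-k|\le q$, so that $|f(p)/f(k)-1|\le2bu$.

Since $w\le2(1+\mu^2)$, replacing $f(p)$ by $f(k)$ changes $J$ by at most $4buG(u)f(k)$. We have $uG=O(\min(u,u^{-2}))$. The integral of this change over $q\ge q_1$ is therefore covered by the first error term in (10), and the integral over $q<q_1$ by the second.

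After the replacement, the term $2h\mu$ contributes $O(\mathcal H^2G(u)f(k)/k^2)$ to $J$. This follows from the expression below (8) for $u\le\frac12$, and from $h\le4\mathcal H^2/k^2$ for $u\ge\frac12$. It is absorbed in the second error term. What remains is

$$\frac43f(k)\left[F(k)+\int_{q\le q_2/2}\left(G-\mathbf 1_{u<1}\right)d\Omega\right].$$

By (9), the last integral vanishes if $d\Omega$ is replaced by $f(k)\,du/u$ on the whole half-line. Now $G-\mathbf 1_{u<1}=O(\min(u^2,u^{-3}))$, and $|f(uk)/f(k)-1|\le b|\ln u|\max(u,1/u)^{1/2}$ on the interval. The regions $q_1\le q\le q_2/2$, $q<q_1$ and $q>q_2/2$ thus produce the three error terms, respectively. This proves (10).

The central member of the family of [1] has $\sec\theta_q-1\propto q^{-4}$. For it, $f=q/(L\omega_q)$ with $L=\operatorname{arccosh}(k_{max}/\mathcal H)\approx140$. Taking $q_1=\mathcal H^{2/3}k^{1/3}$ in (10), we find for $k\gg\mathcal H$

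$$\mathcal P(k)=\frac{4}{3L^2}\ln\frac{2k}{\mathcal H}\,\left[1+O\!\left((\mathcal H/k)^{2/3}\right)\right]+O(k^2/k_{max}^2). \tag{11}$$

This spectrum grows logarithmically, as one expects from [6].

Equation (10) can be inverted. Let a target $\mathcal P_0$ satisfy $|d\ln\mathcal P_0/d\ln k|\le\frac14$ on $[q_1,q_2]$. On this interval set

$$F(q)^2=F_1^2+\frac32\int_{q_1}^q\mathcal P_0\frac{dk}{k},\qquad f=\frac{3\mathcal P_0}{4F},\qquad F_1^2\ge3\max\mathcal P_0 . \tag{12}$$

Place the fraction $F_1$ of the energy below $q_1$, and the remainder $1-F(q_2)$ above $q_2$. This is possible for small $\mathcal P_0$. Then $b\le\frac12$ and $\frac43fF=\mathcal P_0$, so that the relative error is $O(f/F+q_1/k+k^2/(q_2^2\mathcal P_0))$.

A second construction works for any shape and has explicit errors. Let $\mathcal P_0\ge0$ be continuous on $[\mathcal H,q_2]$, with maximum $\mathcal P_*$. Put the fraction $F_0$ of the energy into a thin shell at $q=\mathcal H$, and take $f=3\mathcal P_0/(4F_0)$ on $[\mathcal H,q_2]$. Assume that these two parts sum to less than one, and place the remainder above some $Q\ge2q_2$. *Then, for $2\mathcal H<k\le q_2-\mathcal H$,*

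$$\mathcal P(k)=\int_{k-\mathcal H}^{k+\mathcal H}\pi_k(p)\,\mathcal P_0(p)\,dp+E,\qquad 0\le E\le\frac{3\mathcal P_*^2}{2F_0^2}\ln\frac{k}{\mathcal H}+\frac{k^2}{Q^2}, \tag{13}$$

*where $\pi_k\ge0$ has the total weight $1-\mathcal H^4/(k^2-\mathcal H^2)^2$.*

Indeed, the integral in (13) is the term $q=\mathcal H$ of (7), with $\pi_k=3k^2w/(8\mathcal Hp^2)$. Its weight follows from (8) and the expression below it. The shell paired with itself contributes only at $k<2\mathcal H$. The band paired with itself gives at most $\frac83(\max f)^2\int_{\mathcal H/k}^\infty G\,du/u$, and by (9) this integral is at most $\ln(k/\mathcal H)$. The remainder can be paired only with itself, and (6) applies to it.

For example, take $\mathcal P_0=2\times10^{-9}(k/200\mathcal H)^{-0.035}$, which resembles the spectrum inferred in the standard model [9]. With $F_0=10^{-2}$, $q_2=2\times10^4\mathcal H$ and $Q=10^{12}\mathcal H$, Eq. (13) reproduces it to better than $0.5\%$ for $10\le k/\mathcal H\le10^4$, at any $\bar\rho$. The price is an extra variance $\frac23F_0^2$ at $k<2\mathcal H$.

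The spectrum $\propto\sin^2(0.06k/\mathcal H)$ postulated in [2] is also obtained, up to averaging over a window much narrower than its period of $52\mathcal H$. Some such limit on the resolution is necessary, because each pair in (5) contributes to an interval of length at least $2\mathcal H$.

## 4. The probability distribution of the smoothed density

Let us return to the cases (A)–(C) and smooth $\delta$ with the window $W_R=(2\pi R^2)^{-3/2}e^{-r^2/2R^2}$. The variance of the smoothed contrast $\delta_R$ and its slope are

$$\sigma^2(R)=\int\mathcal P(k)\,e^{-k^2R^2}\frac{dk}{k},\qquad\nu(R)=-\frac{d\ln\sigma^2}{d\ln R}. \tag{14}$$

For a rising power law $\mathcal P\propto k^{n_s-1}$, one has $\nu=n_s-1$. For a broad flat spectrum, $\nu$ is close to zero. Denote by $K_j$ the $j$-th cumulant of $\delta_R/\sigma$. Thus $K_3$ is the skewness and $K_4$ is the excess kurtosis.

*For every $R>0$ with $\nu(R)<2$ and every $j\ge3$,*

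$$K_j\ge(j-1)!\left(\frac2N\right)^{j/2-1}\left(1-\frac\nu2\right)^{j/2}\qquad\text{in case (A)}, \tag{15}$$

$$K_j\ge(j-1)!\left(\frac2N\right)^{j/2-1}\left(1+3^{1-j}\right)\left(\frac34-\frac\nu2\right)^{j/2}\qquad\text{in case (B), if }\nu\le\tfrac32, \tag{16}$$

$$K_j\ge(j-1)!\left(\frac2d\right)^{j/2-1}\left[\max\left\{1-\nu,\ \frac{(1-\nu/2)^4}{240}\right\}\right]^{j/2}\qquad\text{in case (C)}. \tag{17}$$

In particular, all the packets of the Milne-like model with $\nu\le3/2$ obey

$$K_3\ge\frac{5}{\sqrt{6N}}\left(1-\frac{2\nu}3\right)^{3/2},\qquad K_4\ge\frac7N\left(1-\frac{2\nu}3\right)^2. \tag{18}$$

Let us prove these inequalities, leaving the second entry of the maximum in (17) to the next section. We use the standard diagonalization of a Gaussian quadratic form [10]. Let $T$ be the covariance operator of $\psi$ in $L^2(W_R\,d^3\mathbf r)\otimes\mathbb R^d$. It is non-negative and has trace 2. In terms of its eigenvalues and independent standard normal variables $g_i$, we have $\delta_R=\frac12\sum\lambda_i(g_i^2-1)$. Hence

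$$\sigma^2=\tfrac12\operatorname{tr}T^2,\qquad K_j=(j-1)!\,2^{j/2-1}\frac{\operatorname{tr}T^j}{(\operatorname{tr}T^2)^{j/2}}. \tag{19}$$

Introduce

$$s=(q^2+p^2)R^2,\qquad z=2qpR^2\le s,\qquad x=k^2R^2=s-z\mu .$$

By (3), $\operatorname{tr}T^2=\iint d\Omega\,d\Omega\,\overline{we^{-x}}$. Differentiating with respect to $R$, we get for any $\beta$

$$\left(1-\frac{\beta\nu}2\right)\operatorname{tr}T^2=\iint d\Omega\,d\Omega\;\overline{w\,(1-\beta x)e^{-x}}. \tag{20}$$

Let $\Pi$ be the orthogonal projector onto the constant functions. The $d\times d$ matrix $M=\Pi T\Pi$ is the covariance of the smoothed field $\psi_R=\int W_R\,\psi\,d^3\mathbf r$, so that

$$M=\int d\Omega\,e^{-q^2R^2}\!\int\frac{d^2\mathbf n}{4\pi}\,\hat C,\qquad\operatorname{tr}M^2=\iint d\Omega\,d\Omega\;e^{-s}\,\overline w . \tag{21}$$

The main step is to compare the integrands of (20) and (21). *For all $s\ge z\ge0$,*

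$$\overline{w\,(1-\beta x)e^{-x}}\le e^{-s}\,\overline w, \tag{22}$$

*with $\beta=1$, $4/3$ and $2$ in the cases (A), (B) and (C), respectively.*

Put $y=(1+\mu)/2$, so that $x=s-z+2z(1-y)$. Multiply (22) by $e^{s+z}$ and discard the non-positive term containing $-\beta(s-z)$. It suffices to show that

$$\int_0^1w\,[1-2\beta z(1-y)]\,e^{2zy}\,dy\le e^z\int_0^1w\,dy .$$

We compare the coefficients of $(2z)^l/l!$, regarding $w$ as a fixed polynomial in $y$. The coefficients coincide for $l=0$. For $l\ge1$ we need

$$c_l[w]\equiv\int_0^1w\left[y^l-\beta l\,y^{l-1}(1-y)\right]dy\le2^{-l}\int_0^1w\,dy . \tag{23}$$

The beta integral gives

$$c_l\left[(1-y)^i\right]=\frac{l!\,i!}{(l+i+1)!}\left[1-\beta(i+1)\right]. \tag{24}$$

In case (A), Eq. (24) with $i=0$ and $\beta=1$ gives $c_l=0$.

In case (B), $w$ is proportional to $(1+h)y^2+(1-h)(1-y)^2$, and both coefficients are non-negative. The second term has $c_l<0$ by (24). For the first term and $\beta=4/3$,

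$$c_l[y^2]=\frac{6-l}{3(l+2)(l+3)},$$

so that (23) becomes $2^l(6-l)\le(l+2)(l+3)$. For $l=1,\dots,5$ the left side is $10,16,24,32,32$ and the right side is $12,20,30,42,56$. For $l\ge6$ the left side is non-positive.

In case (C), it is enough to consider one square, which we write as $w=[A+B(1-y)]^2$. With $\beta=2$ and $\gamma_l=(l+1)2^{-l}$, Eq. (24) turns (23) into

$$\gamma_l\left(A^2+AB+\frac{B^2}3\right)+A^2+\frac{6AB}{l+2}+\frac{10B^2}{(l+2)(l+3)}\ge0 .$$

The coefficient of $A^2$ is positive, and the determinant of this quadratic form is

$$\frac{\gamma_l^2}{12}+\frac{\gamma_l(l+2)(l^2-4l+9)-3(7-l)}{3(l+2)^2(l+3)} .$$

For $l=1,\dots,6$, the product $\gamma_l(l+2)(l^2-4l+9)$ equals $18,\ 15,\ 15,\ \frac{135}8,\ \frac{147}8,\ \frac{147}8$. In each case it is at least $3(7-l)$. For $l\ge7$ the numerator is evidently positive. This proves (22).

Integrating (22) with the positive measure $d\Omega\,d\Omega$, we arrive at

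$$\Gamma\equiv\frac{\operatorname{tr}M^2}{\operatorname{tr}T^2}\ge1-\frac{\beta\nu}2 . \tag{25}$$

By the min-max principle, the $i$-th largest eigenvalue of $T$ is not less than that of $M$. Together with Hölder's inequality, this gives

$$\operatorname{tr}T^j\ge\operatorname{tr}M^j\ge d^{\,1-j/2}(\operatorname{tr}M^2)^{j/2}. \tag{26}$$

Equations (19), (25) and (26) yield (15) and the first entry in (17).

In case (B), Eq. (1) shows that $M$ consists of $N$ blocks, each proportional to $\operatorname{diag}(1,\frac13,\frac13,\frac13)$. Hölder's inequality applied to the $N$ proportionality factors gives

$$\operatorname{tr}M^j\ge N^{1-j/2}\left(1+3^{1-j}\right)\left(\tfrac34\operatorname{tr}M^2\right)^{j/2},$$

and (16) follows.

The inequality (25) controls the whole distribution. The variable $X=\frac12(|\psi_R|^2-\operatorname{tr}M)$ has the variance $\frac12\operatorname{tr}M^2$. Its covariance with $\delta_R$ is $\frac12\operatorname{tr}T\Pi T\ge\frac12\operatorname{tr}M^2$, so their correlation coefficient is at least $\sqrt\Gamma$. For one field in case (B), the standardized $X$ is

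$$Z=\sqrt{\frac38}\left(g_0^2+\frac{g_1^2+g_2^2+g_3^2}{3}-2\right),$$

where the $g_i$ are now the standardized components of $\psi_R$. *Thus, for every packet with $\nu\le3/2$,*

$$\left\langle\left(\frac{\delta_R}{\sigma}-Z\right)^2\right\rangle\le2\left(1-\sqrt{1-\frac{2\nu}3}\right). \tag{27}$$

As $\nu\to0$, the density approaches a single law that has no free parameters. Its skewness is $5/\sqrt6$ and its excess kurtosis is $7$.

## 5. The threshold slope and the flat spectra

Let us complete the proof of (17). Put $\epsilon=1-\nu/2$, so that $0<\epsilon\le1$. For one square $w=(A+B\mu)^2$, define

$$I=\int_{-1}^1w\,(1-x)e^{-x}d\mu,\qquad I_0=\int_{-1}^1(A^2+B^2\mu^2)\,e^{-x}d\mu .$$

Substitute $t=z(1-\mu)$, so that $x=s-z+t$. Using $1-x\le1-t$ and integrating by parts, we obtain

$$I\le\frac{e^{z-s}}{z}\left[2ze^{-2z}\,w|_{\mu=-1}+\frac1z\int_0^{2z}\frac{dw}{d\mu}\,te^{-t}dt\right]\le\frac{3(A^2+B^2)\,e^{z-s}}{z^2}.$$

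The last step uses $w\le2(A^2+B^2)$, $dw/d\mu\le(1+\sqrt2)(A^2+B^2)$ and $4z^2e^{-2z}\le4/e^2$. On the other hand, $(1-t/z)^2\,\mathbf 1_{t<z}\ge1-2t/z$ for all $t\ge0$, and therefore

$$I_0\ge(A^2+B^2)\,\frac{e^{z-s}}{z}\left(1-\frac2z\right).$$

Hence $I\le\epsilon I_0/2$ for $z\ge2+6/\epsilon$.

For smaller $z$ there are two possibilities. If $s-z\ge1$, then $I\le0$. Otherwise $s<3/\tau$, where $\tau=\epsilon/(2+\epsilon)$, and then $I\le\int w\,d\mu\le e^{3-\tau s}\int w\,d\mu$. Thus, in all cases,

$$I\le\frac\epsilon2I_0+e^{3-\tau s}\int_{-1}^1w\,d\mu . \tag{28}$$

The terms $A^2+B^2\mu^2$, summed over the squares, come from the scalar–scalar and gradient–gradient blocks of $T$. Their contribution to $\operatorname{tr}T^2$ is the squared Hilbert–Schmidt norm of these blocks, so it does not exceed $\operatorname{tr}T^2$. Inserting (28) into (20) with $\beta=1$, we get

$$\frac\epsilon2\operatorname{tr}T^2\le e^3\operatorname{tr}M_\tau^2,$$

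where $M_\tau$ is the matrix (21) at the radius $\sqrt\tau R$.

The function $v=W_{\sqrt\tau R}/W_R$ has the squared norm $[\tau(2-\tau)]^{-3/2}$ in $L^2(W_R\,d^3\mathbf r)$. The compression of $T$ to $v\otimes\mathbb R^d$ is therefore $\tilde M=[\tau(2-\tau)]^{3/2}M_\tau$. Since $\tau(2-\tau)\ge5\epsilon/9$,

$$\frac{\operatorname{tr}\tilde M^2}{\operatorname{tr}T^2}\ge\frac{\epsilon}{2e^3}\left(\frac{5\epsilon}9\right)^3>\frac{\epsilon^4}{240}.$$

Equation (26) holds for $\tilde M$ as well, which proves (17).

Let us now see how sharp the bounds are. Take one field in case (A) or (B), with all its energy in a thin shell at $q=Q$, and let $z=2Q^2R^2\to\infty$. This is a monochromatic random wave, of the kind considered in [8]. Both $\overline{we^{-x}}$ and $\overline{wxe^{-x}}$ are asymptotic to $w|_{\mu=1}/2z$. Hence $\nu\to2$, and $\operatorname{tr}T^2$ is of order $1/z$.

The non-zero eigenvalues of $T$ are those of the kernel $\hat C^{1/2}(Q,\mathbf n)\,e^{-x/2}\,\hat C^{1/2}(Q,\mathbf n')$ on the unit sphere. Schur's test gives

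$$\|T\|\le\int_{-1}^1e^{-z(1-\mu)/2}\,d\mu\le\frac2z .$$

Thus $\|T\|^2/\operatorname{tr}T^2\to0$, and all $K_j$ with $j\ge3$ tend to zero. *The infimum of $K_j$ over the states with $\nu\le\nu_0$ is therefore positive if and only if $\nu_0<2$.*

Next, add a second shell at $q_0$, with $q_0R\to0$. In case (B) this requires $\mathcal HR\to0$. Choose its energy, of order $z^{-1/2}$, so that it carries a fixed share $\Gamma_0$ of $\sigma^2$. The cross terms between the shells are exponentially small, and so $\nu\to2(1-\Gamma_0)$. By the preceding estimate, the first shell has the norm $(\operatorname{tr}T^j)^{1/j}=o(\sigma)$ for $j\ge3$, and it drops out of the higher cumulants. The operator $T$ of the second shell reduces to its matrix $M$, up to a relative error that tends to zero.

With $N$ identical fields, the $K_j$ then tend to the right side of (15) in case (A). In case (B) they tend to the right side of (16) with $1-2\nu/3$ replaced by $1-\nu/2$, as is seen on writing $\frac34-\frac\nu2=\frac34(1-\frac{2\nu}3)$. *So (15) is optimal for all $0<\nu<2$, $j$ and $N$. In (18) the prefactors are optimal, and the coefficient $2/3$ cannot be lowered below $1/2$.*

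Finally, let us apply the bounds to the spectra of interest. Suppose that $\mathcal P$ is flat or decreasing on three decades, $k_1\le k\le10^3k_1$, and exceeds $10^{-12}$ there. It may be arbitrary elsewhere. Choose $R=10^{-2}/k_1$.

By (14), $\nu/2$ is the mean of $x$ with the weight $\mathcal Pe^{-x}dx/x$. For a flat spectrum on $x\ge x_1=10^{-4}$, this mean is $e^{-x_1}/E_1(x_1)<0.1159$, where $E_1$ is the exponential integral. A non-increasing factor can only lower the mean, and the modes below $k_1$ have $x<10^{-4}$. The modes above the band have $x\ge100$ and a total variance of at most $\xi(0)\le2$, so they add less than $10^{-29}$. Hence $\nu<0.232$, and

$$K_3>\frac{1.58}{\sqrt N},\quad K_4>\frac{5}{N}\quad\text{in case (B)},\qquad K_3>\frac{0.85}{\sqrt N}\quad\text{in case (C)}. \tag{29}$$

Conversely, $N$ identical fields divide the spectrum by $N$ and have $K_3\le\sqrt{8/N}$ by (19). As long as $N\mathcal P_0$ is small, the constructions of Section 3 can be applied to $N\mathcal P_0$. In this range, a number of fields of order $K_3^{-2}$ is both necessary and sufficient.

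## 6. Conclusions

Gaussian wave packets at the singularity can provide any mean density together with essentially any small spectrum at $k\gg\mathcal H$. This includes the flat and red-tilted spectra and the oscillating spectrum of [2]. The smallness of the inhomogeneity does not select the form of the spectrum.

The restriction lies in the statistics. For one field, a broad flat spectrum forces a skewness of order unity, and the distribution of the smoothed density approaches the fixed law in (27). No choice of the packet avoids this. By (17), an order-unity skewness persists for massive free fields, other expansion laws and states that are not averaged over time. A nearly Gaussian density with a slope bounded away from 2 from below requires many fields, or else a state or a dynamics outside the class considered, such as a non-Gaussian packet, a non-zero mean field or interactions.

As in [1], these results concern the primordial density on a fixed background, with the shot noise omitted. We have not propagated the higher correlators to the last scattering surface, so (29) is not by itself a bound on the CMB temperature. The exact optimal function of $\nu$ in the cases (B) and (C) also remains open.
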